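\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=27mm]{geometry}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\bf\large The Stokes Operator on Exterior Domains in Weighted Spaces:\\
A Short Proof of the Bounded $\mathscr H^\infty$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Farwig and Tsuda recently showed that the Stokes operator on an exterior $C^3$ domain of $\IR^n$, $n\geq3$, has a bounded $\mathscr H^\infty$-calculus of angle $0$ in $L^q$ with weight $\langle x\rangle^{q\ell}$, for all $1<q<\infty$ and $-\frac nq<\ell<\frac n{q'}$. We give a short proof of this theorem. By duality the weight may be assumed to decay. The part of a vector field near the obstacle is then covered by the classical unweighted theorem. On the remaining part the resolvents of the Stokes operator and of the Laplacian on $\IR^n$ differ by an absolutely integrable function of the spectral parameter. The proof needs no pressure estimates, no fractional powers and no interpolation of operators.
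\end{abstract}

\section{Introduction}\label{S1}

Let $\Omega\subset\IR^n$ be an exterior domain. The Helmholtz projection $\IP$ turns the Navier-Stokes system with no-slip boundary condition into the evolution equation
$$ u_t+Au=\IP(f-u\cdot\nabla u),\qquad A=-\IP\Delta .$$
Two standard tools for this equation, the description of $\D(A^\theta)$ by complex interpolation and maximal regularity, are available once the Stokes operator $A$ has bounded imaginary powers (property $BIP$). This property in turn follows from a bounded $\mathscr H^\infty$-calculus. To keep track of the behaviour of the flow at infinity one wants these tools in the spaces $L^q_\ell(\Omega)$ with norm
$$ \|u\|_{q,\ell}=\|\langle x\rangle^\ell u\|_{L^q(\Omega)},\qquad \langle x\rangle=(1+|x|^2)^{1/2};$$
see \cite{FT-moving} for an application to periodically moving boundaries.

We briefly review earlier work. Resolvent estimates in $L^q$ are due to Giga \cite{Giga81} for bounded domains. For exterior domains, uniformly near $\lambda=0$, they were proved by Borchers and Sohr \cite{BoSo}, see also \cite{FS94}, and Farwig and Sohr \cite{FS} carried them over to weighted spaces. The property $BIP$ was obtained by Giga \cite{Giga85} in bounded domains and by Giga and Sohr \cite{GiSo} in exterior domains. Noll and Saal \cite{NS} established the $\mathscr H^\infty$-calculus without weights for both types of domains, and Abels \cite{Abels} treated exterior domains in the plane. Other approaches are surveyed in \cite{KT}.

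Our subject is the following weighted theorem of Farwig and Tsuda \cite[Theorem 1.1]{FT}. The notation is explained in Sect.~\ref{S2}.

\begin{thm}\label{main}
Let $n\geq3$, let $\Omega\subset\IR^n$ be an exterior domain of class $C^3$, and let $1<q<\infty$, $-\frac nq<\ell<\frac n{q'}$. The Stokes operator $A=A_{q,\ell}$ on $L^q_{\sigma,\ell}(\Omega)$ has the following properties.

(i) For each $\phi\in(0,\frac\pi2)$ there is $C=C(\Omega,q,\ell,\phi)$ such that
\begin{equation}\label{Hinfty}
\|h(A)f\|_{q,\ell}\leq C|h|_{\infty,\phi}\|f\|_{q,\ell},\qquad h\in\HH_0(\Sigma_\phi),\ f\in L^q_{\sigma,\ell}(\Omega).
\end{equation}
Thus $A$ has a bounded $\mathscr H^\infty$-calculus of angle $0$.

(ii) For each $\phi>0$ there is $C$ such that $\|A^{it}\|_{\mathcal L(L^q_{\sigma,\ell}(\Omega))}\leq Ce^{\phi|t|}$ for all $t\in\IR$. Thus $A$ has the property $BIP$ with power angle $0$.
\end{thm}

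The proof in \cite[Sect.~3.2]{FT} cuts off the solution of the resolvent problem. This produces a pressure term and a nonzero divergence, both on a bounded domain and on $\IR^n$, and leads to eight remainder terms. They are controlled by generalized resolvent estimates, local decay of the pressure, domains of fractional powers, weighted Hardy, Rellich and Sobolev inequalities, and the unweighted calculus of \cite{NS} on bounded and on exterior domains. The result is first obtained for $\ell\geq0$, $\ell>2-\frac nq$, and then extended by duality and complex interpolation.

We work with $\ell<0$ instead, and we cut off the datum: $f=f_0+f_1$, where both parts are solenoidal, $f_0$ is supported in a fixed ball and $f_1$ vanishes in a neighbourhood of the obstacle. Since the weight is bounded, $h(A)f_0$ is estimated by the unweighted theorem. The field $v=(\lambda-\Delta)^{-1}f_1$ is solenoidal on $\IR^n$ and solves the resolvent problem except for the boundary condition. If $w$ is a solenoidal cut-off of $v$, then
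\begin{equation}\label{identity}
(\lambda+A)^{-1}f_1-v=-w+(\lambda+A)^{-1}\IP(\lambda-\Delta)w .
\end{equation}
As $w$ only sees $v$ away from the support of $f_1$, the right hand side decays rapidly for $|\lambda|\to\infty$. Its singularity at $\lambda=0$ is integrable because $n>2$. Hence $h(A)f_1-h(-\Delta)f_1$ is estimated by taking the norm inside the Dunford integral. Duality then gives all $\ell>0$.

Three published results enter the proof, and all three are also used in \cite{FT}. They are the unweighted theorem of Noll and Saal, the weighted Mikhlin theorem on $\IR^n$, and the basic theory of $\IP$ and $A$ from \cite{FS94,FS}. The weighted resolvent estimate of \cite{FS} serves only to define the functional calculus. No result of \cite{FT} is used, and the further results of that paper on $A^{1/2}$ and on homogeneous spaces are not discussed here.

Several of the ideas have a history. The comparison with the whole space resolvent goes back to \cite{GiSo}. Solenoidal cut-offs of whole space solutions, usually built with Bogovski\u{\i}'s operator, are a standard device, see {\em e.g.} Iwashita \cite{Iw}. Our cut-off comes from the classical homotopy formula of Poincar\'e's lemma, {\em cf.} \cite{CM}. Deducing power weighted bounds from an unweighted bound and estimates away from the support is in the spirit of Stein \cite{Stein}.

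Sect.~\ref{S2} collects the quoted results and introduces the cut-off operator. In Subsect.~\ref{S3.1} we estimate the right hand side of \eqref{identity}, and in Subsect.~\ref{S3.2} we prove Theorem \ref{main}. Two standard consequences are recorded in Subsect.~\ref{S3.3}.

\section{Preliminaries}\label{S2}

\subsection{Function spaces and Stokes operators}\label{S2.1}

Throughout, $\Omega$ is as in Theorem \ref{main} and $B_\rho=\{|x|<\rho\}$. A translation replaces the weight by an equivalent one, so we may assume that
$$ B_\varepsilon\subset\IR^n\setminus\Omega\subset B_R\qquad\text{for some }\varepsilon>0,\ R\geq1 .$$
We call $(q,\ell)$ {\em admissible} if $1<q<\infty$ and $-\frac nq<\ell<\frac n{q'}$, that is, if $\langle x\rangle^{q\ell}$ belongs to the Muckenhoupt class $\mathscr A_q$. Then $(q',-\ell)$ is admissible too. The space $L^q_{\sigma,\ell}(\Omega)$ is the closure in $L^q_\ell(\Omega)$ of $C^\infty_{0,\sigma}(\Omega)$, the set of solenoidal test fields; test fields are always extended by $0$ to $\IR^n$. By $H^{k,q}_\ell(\Omega)$ we denote the Sobolev spaces over $L^q_\ell(\Omega)$, and $H^{1,q}_{\ell,0}(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in $H^{1,q}_\ell(\Omega)$. The index $\ell=0$ is omitted. We write $\langle u,v\rangle=\int_\Omega u\cdot v\dd x$ for the bilinear pairing and $\Sigma_\psi=\{\lambda\in\IC\setminus\{0\}:|\arg\lambda|<\psi\}$.

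\begin{prop}[{\cite[Theorems 1.3, 1.5 and 5.5]{FS}}]\label{basic}
Let $(q,\ell)$ be admissible.

(i) There is a bounded projection $\IP=\IP_{q,\ell}$ of $L^q_\ell(\Omega)$ onto $L^q_{\sigma,\ell}(\Omega)$ whose kernel is the space of gradient fields in $L^q_\ell(\Omega)$. Its adjoint is $\IP_{q',-\ell}$.

(ii) Let $A_{q,\ell}=-\IP\Delta$ with domain $H^{2,q}_\ell(\Omega)\cap H^{1,q}_{\ell,0}(\Omega)\cap L^q_{\sigma,\ell}(\Omega)$. For every $\psi<\pi$ the operators $\lambda(\lambda+A_{q,\ell})^{-1}$, $\lambda\in\Sigma_\psi$, exist and are uniformly bounded on $L^q_{\sigma,\ell}(\Omega)$.
\end{prop}

We also use the following standard facts of the unweighted theory, see \cite{FS94} and \cite[Chapter III]{Galdi}. For $1<r<\infty$ the space $L^r_\sigma(\Omega)$ consists of all solenoidal fields in $L^r(\Omega)$ with vanishing normal trace. The operator $A_r$ has dense range, and its graph norm is equivalent to the norm of $H^{2,r}(\Omega)$. If $g$ belongs to several spaces $L^r(\Omega)$, then $\IP_rg$ and $(\lambda+A_r)^{-1}\IP_rg$ do not depend on $r$.

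If $\ell\leq0$, then $\|u\|_{q,\ell}\leq\|u\|_q$. Hence $\IP_{q,\ell}$ extends $\IP_q$, the operator $A_{q,\ell}$ extends $A_q$, and the two resolvents agree on $L^q_\sigma(\Omega)$. We therefore drop the indices of $A$ where no confusion is possible.

Finally, let $(q,\ell)$ be any admissible pair. By Proposition \ref{basic} (i), each $u\in L^q_{\sigma,\ell}(\Omega)$ satisfies
\begin{equation}\label{dual-norm}
\|u\|_{q,\ell}\leq C\sup\big\{|\langle u,\varphi\rangle|:\varphi\in C^\infty_{0,\sigma}(\Omega),\ \|\varphi\|_{q',-\ell}\leq1\big\},
\end{equation}
and an integration by parts gives
\begin{equation}\label{dual-A}
\langle A_{q,\ell}u,v\rangle=\langle\nabla u,\nabla v\rangle=\langle u,A_{q',-\ell}v\rangle,\qquad u\in\D(A_{q,\ell}),\ v\in\D(A_{q',-\ell}).
\end{equation}

\subsection{The $\mathscr H^\infty$-calculus without weights and on $\IR^n$}\label{S2.2}

Fix $\phi\in(0,\frac\pi2)$. Let $\HH_0(\Sigma_\phi)$ be the set of holomorphic functions $h$ on $\Sigma_\phi$ with $|h(\lambda)|\leq c\min(|\lambda|,|\lambda|^{-1})^\beta$ for some $c,\beta>0$, and put $|h|_{\infty,\phi}=\sup_{\Sigma_\phi}|h|$. With $\omega=\phi/2$ let
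$$\Gamma=\{\lambda\neq0:|\arg\lambda|=\pi-\omega\},$$
oriented by increasing imaginary part. After the substitution $\lambda\mapsto-\lambda$ the Dunford integral reads
\begin{equation}\label{Dunford}
h(A)=\frac1{2\pi i}\int_\Gamma h(-\lambda)(\lambda+A)^{-1}\dd\lambda,\qquad h\in\HH_0(\Sigma_\phi).
\end{equation}
From now on constants may depend on $\Omega$, $\phi$ and the exponents involved, but never on $\lambda\in\Gamma$, on $h$ or on the vector fields.

\begin{thm}[Noll and Saal {\cite[Theorem 17]{NS}}]\label{NollSaal}
For $\ell=0$ the estimate \eqref{Hinfty} holds for all $1<q<\infty$ and $\phi\in(0,\frac\pi2)$.
\end{thm}

The symbol $(\lambda-\Delta)^{-1}$ always denotes the resolvent of the Laplacian on $\IR^n$. For $f\in C_0^\infty(\IR^n)$ the integral \eqref{Dunford} with $-\Delta$ in place of $A$ converges in $L^2(\IR^n)$, and by Cauchy's formula $h(-\Delta)$ is the Fourier multiplier with symbol $m(\xi)=h(|\xi|^2)$. Cauchy's estimates give $|\xi|^{|\alpha|}|\partial^\alpha m(\xi)|\leq C|h|_{\infty,\phi}$ for $|\alpha|\leq n$. By the theorem of Kurtz and Wheeden \cite[Theorem 2]{KW}, multipliers with these bounds act boundedly on $L^q$ with any weight in $\mathscr A_q$. Thus, for admissible $(q,\ell)$,
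\begin{equation}\label{whole}
\|h(-\Delta)f\|_{L^q_\ell(\IR^n)}\leq C|h|_{\infty,\phi}\|f\|_{L^q_\ell(\IR^n)} .
\end{equation}

\subsection{A solenoidal cut-off operator}\label{S2.3}

\begin{lem}\label{cut}
Let $\rho\geq R$. For each solenoidal $v\in C^\infty(\IR^n)$ there is a solenoidal field $K_\rho v\in C_0^\infty(B_{2\rho})$ with $K_\rho v=v$ in $B_\rho$ and
\begin{align}
\|K_\rho v\|_{C^2(B_{2\rho})}&\leq C_\rho\|v\|_{C^2(B_{2\rho})},\label{K-C2}\\
\|K_\rho v\|_{L^q(B_{2\rho})}&\leq C_\rho\|v\|_{L^q(B_{2\rho})}\qquad\text{if $v=0$ in $B_\varepsilon$.}\label{K-Lq}
\end{align}
\end{lem}

\begin{proof}
Put $M(x)=\int_0^1t^{n-2}v(tx)\dd t$ and $\Psi_{ij}=x_jM_i-x_iM_j$. Since $\div M=0$,
$$\sum_j\partial_j\Psi_{ij}=(n-1)M_i+x\cdot\nabla M_i=\int_0^1\frac{\rm d}{{\rm d}t}\big(t^{n-1}v_i(tx)\big)\dd t=v_i(x).$$
Choose $\chi\in C_0^\infty(B_{2\rho})$ with $\chi=1$ in $B_\rho$ and define
$$(K_\rho v)_i=\sum_j\partial_j(\chi\Psi_{ij})=\chi v_i+\sum_j\Psi_{ij}\,\partial_j\chi .$$
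This field is solenoidal because $\Psi$ is skew-symmetric. The last expression shows that it equals $v$ in $B_\rho$ and satisfies \eqref{K-C2}. If $v=0$ in $B_\varepsilon$, then only $t\geq\varepsilon/(2\rho)$ contributes to $M$ on $B_{2\rho}$. Minkowski's inequality gives
$\|M\|_{L^q(B_{2\rho})}\leq\|v\|_{L^q(B_{2\rho})}\int_{\varepsilon/(2\rho)}^1t^{n-2-n/q}\dd t$,
and \eqref{K-Lq} follows.
\end{proof}

\section{Main Results and Proofs}\label{S3}

\subsection{Comparison with the resolvent of the Laplacian}\label{S3.1}

In this subsection $1<q<\infty$ and $-\frac nq<\ell<0$. We set
$$\delta=\frac1q+\frac\ell n,\qquad\text{so that}\quad 0<\delta<\frac1q<1 .$$
The first lemma bounds the whole space solution near the obstacle when the datum is supported further out.

\begin{lem}\label{far}
Let $\gamma\geq0$ and $\gamma>1-\frac{n\delta}2$. If $f\in C_0^\infty(\IR^n)$ vanishes in $B_{4R}$, then
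$$\|(\lambda-\Delta)^{-1}f\|_{C^2(B_{2R})}\leq C|\lambda|^{-\gamma}\|f\|_{q,\ell},\qquad\lambda\in\Gamma .$$
\end{lem}

\begin{proof}
Let $\zeta=e^{-i(\arg\lambda)/2}$. The numbers $\zeta$, $1/\zeta$ and $\zeta\lambda/|\lambda|$ all have real part $c=\sin\frac\omega2>0$. From $(\lambda+|\xi|^2)^{-1}=\zeta\int_0^\infty e^{-t\zeta(\lambda+|\xi|^2)}\dd t$ we see that $(\lambda-\Delta)^{-1}$ is the convolution with
$$G_\lambda(x)=\zeta\int_0^\infty e^{-t\zeta\lambda}(4\pi t\zeta)^{-n/2}e^{-|x|^2/(4t\zeta)}\dd t .$$
Since $|e^{-t\zeta\lambda}|=e^{-ct|\lambda|}\leq C(t|\lambda|)^{-\gamma}$, we get for $|\alpha|\leq2$ and $|x|\geq1$
$$|\partial^\alpha G_\lambda(x)|\leq C|\lambda|^{-\gamma}\int_0^\infty t^{-\gamma-\frac{n+|\alpha|}2}e^{-c|x|^2/(8t)}\dd t\leq C|\lambda|^{-\gamma}|x|^{2-2\gamma-n};$$
the integral converges as $n\geq3$. If $|x|<2R$ and $|y|\geq4R$, then $|x-y|\geq|y|/2\geq1$. Hence, by H\"older's inequality,
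$$\|G_\lambda*f\|_{C^2(B_{2R})}\leq C|\lambda|^{-\gamma}\big\|\langle y\rangle^{2-2\gamma-n-\ell}\big\|_{L^{q'}(\IR^n)}\|f\|_{q,\ell}.$$
The $L^{q'}$ norm is finite if $2-2\gamma-n-\ell<-\frac n{q'}$, and this is the condition $\gamma>1-\frac{n\delta}2$.
\end{proof}

The second lemma concerns the exterior problem with a datum supported near the obstacle.

\begin{lem}\label{near}
Let $\delta<\theta\leq1$. If $g\in L^\infty(\Omega)$ vanishes outside $B_{2R}$, then
$$\|(\lambda+A)^{-1}\IP g\|_{q,\ell}\leq C|\lambda|^{-\theta}\|g\|_\infty,\qquad\lambda\in\Gamma .$$
\end{lem}

\begin{proof}
Assume $\|g\|_\infty=1$ and let $z=(\lambda+A)^{-1}\IP g$. For every $1<r<\infty$ we have $z\in\D(A_r)$, and the unweighted resolvent estimate gives
\begin{equation}\label{z-r}
|\lambda|\,\|z\|_r+\|Az\|_r\leq C\|g\|_r\leq C .
\end{equation}
We claim that also $\|z\|_\infty\leq C$. Testing the equation with $\bar z$ yields
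$\lambda\|z\|_2^2+\|\nabla z\|_2^2=\langle g,\bar z\rangle$. Multiply by $\bar\lambda/|\lambda|$ and take imaginary parts. With $2^*=\frac{2n}{n-2}$ and Sobolev's inequality we obtain
$$\|z\|_{2^*}^2\leq C\|\nabla z\|_2^2\leq\frac C{\sin\omega}|\langle g,\bar z\rangle|\leq C\|z\|_{2^*},$$
so that $\|z\|_{2^*}\leq C$. Next use the embedding $\D(A_{2n})\subset H^{2,2n}(\Omega)\hookrightarrow L^\infty(\Omega)$, the bound \eqref{z-r}, and H\"older's inequality with $\kappa=\frac{2^*}{2n}\in(0,1]$:
$$\|z\|_\infty\leq C\big(\|Az\|_{2n}+\|z\|_{2n}\big)\leq C+C\|z\|_{2^*}^\kappa\|z\|_\infty^{1-\kappa}\leq C+C\|z\|_\infty^{1-\kappa}.$$
Since $\|z\|_\infty$ is finite and $\kappa>0$, the claim follows.

Now choose $s$ with $\delta<\frac1s<\min(\theta,\frac1q)$. Then $0<\frac1q-\frac1s<-\frac\ell n$, so that $L^s(\Omega)\hookrightarrow L^q_\ell(\Omega)$ by H\"older's inequality. Moreover, $r=\theta s>1$, and \eqref{z-r} implies
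\[\|z\|_{q,\ell}\leq C\|z\|_s\leq C\|z\|_r^\theta\|z\|_\infty^{1-\theta}\leq C|\lambda|^{-\theta}.\qedhere\]
\end{proof}

The two lemmas combine to give the key estimate.

\begin{prop}\label{compare}
If $f\in C^\infty_{0,\sigma}(\Omega)$ vanishes in $B_{4R}$, then
$$\int_\Gamma\big\|(\lambda+A)^{-1}f-(\lambda-\Delta)^{-1}f\big\|_{q,\ell}\,|{\rm d}\lambda|\leq C\|f\|_{q,\ell}.$$
\end{prop}

\begin{proof}
The field $v=(\lambda-\Delta)^{-1}f$ is solenoidal and belongs to the Schwartz class. Put $w=K_Rv$ and $g=(\lambda-\Delta)w$; both are supported in $B_{2R}$. Then $v-w$ is a solenoidal Schwartz field vanishing in $B_R$. Hence $v-w\in\D(A_q)$ and
$$(\lambda+A)(v-w)=\IP(\lambda-\Delta)(v-w)=f-\IP g .$$
Applying the resolvent we get $(\lambda+A)^{-1}f-v=-w+(\lambda+A)^{-1}\IP g$, which is \eqref{identity}. By \eqref{K-C2},
$$\|w\|_{q,\ell}\leq C\|v\|_{C^2(B_{2R})},\qquad\|g\|_\infty\leq C(1+|\lambda|)\|v\|_{C^2(B_{2R})}.$$
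Therefore, for any $\gamma$ as in Lemma \ref{far} and any $\theta$ as in Lemma \ref{near},
\begin{equation}\label{difference}
\|(\lambda+A)^{-1}f-v\|_{q,\ell}\leq C\big(1+(1+|\lambda|)|\lambda|^{-\theta}\big)|\lambda|^{-\gamma}\|f\|_{q,\ell}.
\end{equation}
For $|\lambda|\geq1$ take $\theta=1$ and $\gamma=2$, which gives the bound $C|\lambda|^{-2}\|f\|_{q,\ell}$. For $|\lambda|\leq1$ note that $n>2$ and $0<\delta<1$ allow us to choose first $\gamma$ and then $\theta$ such that
$$\max\Big(0,\,1-\frac{n\delta}2\Big)<\gamma<1-\delta,\qquad\delta<\theta<1-\gamma .$$
Then \eqref{difference} gives the bound $C|\lambda|^{-\theta-\gamma}\|f\|_{q,\ell}$ with $\theta+\gamma<1$. Both bounds are integrable over the corresponding parts of $\Gamma$.
\end{proof}

\subsection{The $\mathscr H^\infty$-calculus in weighted spaces}\label{S3.2}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By density it suffices to prove \eqref{Hinfty} for $f\in C^\infty_{0,\sigma}(\Omega)$. The case $\ell=0$ is Theorem \ref{NollSaal}.

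\medskip
{\bf Case 1:} $\ell<0$. Put $f_0=K_{4R}f$ and $f_1=f-f_0$. By Lemma \ref{cut} both fields belong to $C^\infty_{0,\sigma}(\Omega)$, and $f_1=0$ in $B_{4R}$. As $f=0$ in $B_\varepsilon$, \eqref{K-Lq} gives $\|f_0\|_q\leq C\|f\|_{L^q(B_{8R})}$, and hence
$$\|f_0\|_q+\|f_1\|_{q,\ell}\leq C\|f\|_{q,\ell}.$$
The resolvents of $A_{q,\ell}$ and $A_q$ agree on $f_0$, so Theorem \ref{NollSaal} yields
$$\|h(A)f_0\|_{q,\ell}\leq\|h(A_q)f_0\|_q\leq C|h|_{\infty,\phi}\|f_0\|_q .$$
For $f_1$ we have, on $\Omega$,
$$h(A)f_1=h(-\Delta)f_1+\frac1{2\pi i}\int_\Gamma h(-\lambda)\big((\lambda+A)^{-1}f_1-(\lambda-\Delta)^{-1}f_1\big)\dd\lambda .$$
By \eqref{whole} and Proposition \ref{compare}, both terms on the right are bounded in $L^q_\ell(\Omega)$ by $C|h|_{\infty,\phi}\|f_1\|_{q,\ell}$. Adding the estimates for $f_0$ and $f_1$ we obtain \eqref{Hinfty}.

\medskip
{\bf Case 2:} $\ell>0$. By \eqref{dual-A} the resolvents of $A_{q,\ell}$ and $A_{q',-\ell}$ are transposes of each other, and so are the operators \eqref{Dunford}. Case 1 applies to the admissible pair $(q',-\ell)$. Thus for $\varphi\in C^\infty_{0,\sigma}(\Omega)$
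$$|\langle h(A_{q,\ell})f,\varphi\rangle|=|\langle f,h(A_{q',-\ell})\varphi\rangle|\leq C|h|_{\infty,\phi}\|f\|_{q,\ell}\|\varphi\|_{q',-\ell},$$
and \eqref{Hinfty} follows from \eqref{dual-norm}.

\medskip
(ii) The operator $A$ is densely defined and sectorial on a reflexive space, and such a space is the direct sum of the null space of $A$ and the closure of its range \cite[Proposition 2.1.1]{Haase}. So $A$ is injective if and only if it has dense range. For $\ell\leq0$ the range is dense because it contains the range of $A_q$. For $\ell>0$ injectivity then follows from \eqref{dual-A} and \eqref{dual-norm}.

For sectorial operators with dense domain and dense range, \eqref{Hinfty} extends to all bounded holomorphic functions on $\Sigma_\phi$, see \cite[Proposition 5.3.4]{Haase}. The function $h(\lambda)=\lambda^{it}$ satisfies $|h|_{\infty,\phi}\leq e^{\phi|t|}$. This proves (ii) for $\phi<\frac\pi2$, and hence for all $\phi>0$.
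\end{proof}

The regularity $\partial\Omega\in C^3$ was needed only in order to quote Theorem \ref{NollSaal}. All other steps are valid for boundaries of class $C^2$.

\subsection{Applications}\label{S3.3}

As in \cite{FT}, the property $BIP$ has the following consequences.

\begin{cor}
Let $\Omega$, $q$, $\ell$ and $A$ be as in Theorem \ref{main}.

(i) For $0<\theta<1$ we have $\D(A^\theta)=[L^q_{\sigma,\ell}(\Omega),\D(A)]_\theta$, where the domains carry their graph norms.

(ii) Let $1<p<\infty$ and $f\in L^p(\IR_+;L^q_{\sigma,\ell}(\Omega))$. The problem $u_t+Au=f$, $u(0)=0$, has a unique strong solution, and
$$\|u_t\|_{L^p(\IR_+;L^q_\ell)}+\|Au\|_{L^p(\IR_+;L^q_\ell)}\leq C\|f\|_{L^p(\IR_+;L^q_\ell)} .$$
\end{cor}

\begin{proof}
Assertion (i) holds for every operator with the property $BIP$ \cite[Theorem 6.6.9]{Haase}. Assertion (ii) holds for every operator with power angle less than $\frac\pi2$ on a UMD space, by the Dore-Venni theorem in the form given in \cite{PS}. The space $L^q_{\sigma,\ell}(\Omega)$ is UMD as a closed subspace of an $L^q$ space.
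\end{proof}

\end{document}
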